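\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\EE{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Infinitely many imperfect bifurcations]{Infinitely many imperfect bifurcations at a fixed deformation length for the quasi-geostrophic shallow-water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two-fold rotating vortex patches of area $\pi$ for the quasi-geostrophic shallow-water equations with Rossby deformation length $\EE^{-1}$. Dritschel, Hmidi and Renault proved that the first two-fold bifurcation from Kirchhoff's ellipses breaks for small $\EE$, and conjectured that for each $\EE>0$ the elliptical branch separates into infinitely many pieces. We prove this separation for all $\EE>0$ outside a countable set, with no smallness assumption. More precisely, for every $\EE>0$ we construct arbitrarily elongated rotating patches and determine all symmetric solutions in a tube around them. Outside the countable set, these solutions form infinitely many disjoint analytic arcs. Below a single threshold for $\EE$, all the even Love bifurcations are then broken at once.
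\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns uniformly rotating patches, or V-states, of the quasi-geostrophic shallow-water (QGSW) equations
\begin{equation}\label{qgsw}
\partial_tq+v\cdot\nabla q=0,\qquad v=\nabla^\perp(\Delta-\EE^2)^{-1}q\qquad\text{in }\R_+\times\R^2.
\end{equation}
Here $q$ is the potential vorticity and $\EE\ge0$ is the inverse of the Rossby deformation length. The case $\EE=0$ is that of the Euler equations.

For the Euler equations, Kirchhoff's ellipse with axes in the ratio $(1-Q):(1+Q)$ rotates with angular velocity $\Omega=(1-Q^2)/4$. Love \cite{Love} found that its $j$th boundary mode loses stability at a value $Q_j$, with $Q_3<Q_4<\dots\to1$. A curve of V-states crosses the family of ellipses at each of these points. This was observed numerically, see for instance \cite{LW}, and proved by Hmidi and Mateu \cite{HM} and by Castro, C\'ordoba and G\'omez-Serrano \cite{CCG}. The curves through the points $Q_{2m}$, $m\ge2$, have the same two-fold symmetry as the ellipses.

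The picture changes for $\EE>0$. The two-fold branch issuing from the disc, computed in \cite{PD}, ends at a dumbbell. Dritschel, Hmidi and Renault \cite{DHR} explained this by proving that the crossing at $Q_4$ opens into two disjoint curves for small $\EE\neq0$ \cite[Theorem 6.5]{DHR}. On the basis of computations with patches of area $\pi$, they conjectured that for each $\EE>0$ the diagram separates into infinitely many branches, which accumulate at $\Omega=0$ \cite[Sections 3.1 and 7]{DHR}. Later work on V-states of \eqref{qgsw} includes doubly connected and stationary patches \cite{Rou,BGR} and bifurcation from the disc for general kernels, for which see \cite{H}. We know of no published result on the separation beyond $Q_4$.

We prove that the separation takes place for all $\EE>0$ outside a countable set. For every $\EE>0$ we continue the elongated part of Kirchhoff's family, at fixed area, down to $\Omega=0$, and we locate its resonant angular velocities $\Omega_m(\EE)$. For each large $m$ the crossing at $\Omega_m(\EE)$ survives for only finitely many $\EE$ in a given bounded interval. If the interval is small, this holds for every $m\ge2$. As in \cite{DHR}, the branches are proved to be disjoint in a neighbourhood of the continued family. The precise statement is Theorem \ref{main}.

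At fixed $\EE>0$ the problem is not a perturbation of the Euler problem. The patches become much longer than the deformation length, and they are far from ellipses: their length is of order $\Omega^{-1/3}$ instead of $\Omega^{-1/2}$. We therefore expand around a rotating vortex sheet, uniformly in the ratio of its length to the deformation length. The linearized operator is then a slowly varying version of the one in Rayleigh's study of a strip of vorticity \cite{Ray}. This gives a normal form at all the resonances at once. The splitting is smaller than every power of $\Omega$, so the expansion does not detect it. It is analytic in $\EE$, however, and we follow each resonance back to $\EE=0$. There the term $\EE^4\log\EE$ of the Bessel kernel singles out a model problem, whose obstruction we show to be nonzero by a positivity argument.

Several ingredients are borrowed. The sheet limit of Kirchhoff's ellipses is classical, see \cite{PLS}. Measuring displacements by area, in a travel-time coordinate, comes from \cite{D95} and the numerical part of \cite{DHR}. The reduction to a saddle and the absorption of the term $\EE^2\log\EE$ into $\Omega$ follow \cite{DHR}. We also use the classical fact that a domain with a finite Laurent conformal map has a polynomial interior potential (compare \cite[Chapter 4]{H}), and commutator and flux arguments familiar from semiclassical analysis.

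Section \ref{sec:tools} collects the tools and Section \ref{sec:main} states the main result. The approximate branch is built in Section \ref{sec:app} and its spectrum is studied in Section \ref{sec:spec}. We describe the bifurcation diagram in Section \ref{sec:diag} and prove its breakdown in Section \ref{sec:break}. Section \ref{sec:conc} lists what remains open.

\section{Tools used for the analysis}\label{sec:tools}

\subsection{Notation}
We fix $\bar\EE>0$, and always assume $0\le\EE\le\bar\EE$ and $0<\Omega<1/4$.
\begin{itemize}
\item $\T=\R/2\pi\Z$, and $\Pi f$ is $f$ minus its mean value.
\item The positive constants $c,C$ may depend on $\bar\EE$. We write $f\asymp g$ for $cg\le f\le Cg$, and $O(\delta^\infty)$ for a quantity which is $O(\delta^j)$ for each $j$.
\item A quantity is \emph{tame} if it is bounded by $\Omega^{-a}$ for some $a$ independent of $(\EE,\Omega)$. Constants are tame, since $\Omega<1/4$.
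\item $\chi_0$ is a smooth even cutoff, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.
\item $[p^k]f$ is the coefficient of $p^k$ in a power series $f$.
\end{itemize}

\subsection{The Bessel kernel}
Put $c_\EE=-\log(\EE/2)-\gamma$, where $\gamma$ is Euler's constant, and
\[G_\EE(r)=K_0(\EE r)-c_\EE,\qquad G_0(r)=-\log r.\]
The series for $K_0$ \cite[p.~80]{Wat} gives
\begin{equation}\label{split}
G_\EE(r)=G^{t_0,t}(r)+t_0c_\EE r^2,\qquad t_0=\EE^2/4,\quad t=t_0^2c_\EE,
\end{equation}
where
\[
G^{t_0,t}(r)=\sum_{j\ge0}\frac{t_0^jr^{2j}}{j!^2}\Big(\sum_{i=1}^j\frac1i-\log r\Big)+t\sum_{j\ge2}\frac{t_0^{j-2}r^{2j}}{j!^2}.
\]
We also use the exponential decay of $K_0$ and its derivatives, and the bounds
\begin{equation}\label{Gbound}
0<-G_\EE'(r)\le1/r,\qquad |G_\EE(\sqrt z)|\le C(1+|\log|z||)\quad\text{for }\operatorname{Re}z>0.
\end{equation}

\subsection{Boundary equation}
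Let $\cX$ be the space of even, $\pi$-periodic functions in $C^1(\T)$ with mean zero. A positive profile $R\in\frac12+\cX$ defines the domain $D=\{re^{i\theta}:r^2<2R(\theta)\}$. It has area $\pi$ and is symmetric about both axes. The stream function in the rotating frame is
\[
\Psi(X)=-\frac1{2\pi}\int_DG_\EE(|X-\tilde X|)\,d\tilde X-\frac\Omega2|X|^2,
\]
and $D$ is a V-state with angular velocity $\Omega$ exactly when
\begin{equation}\label{F}
F(\EE,\Omega,R):=\Pi\big[\theta\mapsto\Psi\big(\sqrt{2R(\theta)}\,e^{i\theta}\big)\big]=0.
\end{equation}
For a counterclockwise parametrization $X(\eta)$ of $\partial D$, set
\[
\cK g(\eta)=\frac1{2\pi}\int G_\EE(|X(\eta)-X(\tilde\eta)|)g(\tilde\eta)\,d\tilde\eta,\qquad
V=\frac{X\cdot\nabla\Psi(X)}{X_1X_2'-X_2X_1'}.
\]
The divergence theorem gives
\begin{equation}\label{grad}
\nabla\Psi(X)=(\cK X_2',-\cK X_1')-\Omega X.
\end{equation}
In the polar parametrization, the linearized operator $\cL=D_RF$ at a smooth profile is
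\begin{equation}\label{lin}
\cL\rho=\Pi(V\rho-\cK\rho).
\end{equation}
If we change the parameter and put $\rho\,d\theta=g\,d\eta$, then $V\rho-\cK\rho$ is unchanged as a function on the curve, and so is the quadratic form $\langle\cL\rho,\rho\rangle$. We use the same letters $V,\cK,\cL$ for every parameter. On densities of mean zero, $\cL$ is also unchanged if we add a constant to the kernel, or replace $(X,\EE)$ by $(X/\ell,\EE\ell)$.

\subsection{Regularity of the functional}
\begin{lemma}\label{reg}
The map $F$ takes values in $\cX$ and is analytic for $\EE>0$. It is continuous up to $\EE=0$ together with its derivatives in $(\Omega,R)$. With the kernel $G^{t_0,t}$ it is analytic in $(t_0,t,\Omega,R)$.

Consider a family of profiles for which $\sup1/R$ and all $C^k$ norms are tame. On a ball of radius $\Omega^a$ about $R$, for some $a$, each derivative of $F$ in $(\Omega,R)$ is tame. If moreover $V>0$ and $\sup1/V$ is tame, then
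\begin{equation}\label{ell}
\|\rho\|_{C^1}\le\Omega^{-a}\big(\|\cL\rho\|_{C^1}+\|\rho\|_{L^2}\big).
\end{equation}
The operator $\cL$ is self-adjoint on the $L^2$ closure of $\cX$, and its spectrum below $\min V$ is discrete.
\end{lemma}
\begin{proof}
By \eqref{grad}, $\partial_\theta F=X_1'\cK X_2'-X_2'\cK X_1'-\Omega R'$. The ratio $|e^{i\theta}-e^{i\tilde\theta}|/|X-\tilde X|$ is tame. A complex perturbation of $R$ of size $2\Omega^a$ in $C^1$ therefore multiplies $(X-\tilde X)\cdot(X-\tilde X)$ by a number within $\frac12$ of $1$. By \eqref{Gbound}, $\partial_\theta F$ is holomorphic on this ball, with values in $C^0$ and a tame bound. Cauchy's inequalities then bound the derivatives. The same argument gives the dependence on $\EE$, $t_0$ and $t$.

For a smooth profile, the kernel of $\cK$ differs from $-\frac1{2\pi}\log|e^{i\theta}-e^{i\tilde\theta}|$ by a function which is tame in $H^2(\T^2)$. Hence $\cK:L^2\to H^1$ and $\cK:H^1\to H^2$ have tame norms, and $V$ is tame in $C^1$. Using $\rho=V^{-1}(\cL\rho+\cK\rho+\text{const})$ twice gives \eqref{ell}. The last claim holds because $\cK$ is compact and symmetric.
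\end{proof}

\subsection{Kirchhoff ellipses}
Let $X=r(e^{i\eta}+Qe^{-i\eta})$, with $Q^2=1-4\Omega$ and $r^{-2}=1-Q^2$, and take $\EE=0$. The identity $|X-\tilde X|=r|1-e^{i(\eta-\tilde\eta)}||1-Qe^{i(\eta+\tilde\eta)}|$ gives $V=\Omega$ and
\begin{equation}\label{love}
\cL\cos2m\eta=\Big(\Omega-\frac{1+Q^{2m}}{4m}\Big)\cos2m\eta,\qquad m\ge1.
\end{equation}
These eigenvalues increase strictly with $m$, and their $\Omega$-derivatives are at least $1$. The first is negative. For $m\ge2$ the $m$th one vanishes precisely at Love's value $Q=Q_{2m}$. The largest resonant velocity is $(1-Q_4^2)/4=(2-\sqrt2)/4<1/5$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
Let $\bar\EE>0$ be arbitrary. There exist integers $m_0\ge2$ and $n\ge1$, continuous functions
\[\Omega_*(\EE)>\Omega_{m_0}(\EE)>\Omega_{m_0+1}(\EE)>\dots\longrightarrow0,\qquad\EE\in[0,\bar\EE],\]
and smooth profiles $R_{\EE,\Omega}\in\frac12+\cX$, continuous in $(\EE,\Omega)$, with the following properties. The profile $R_{0,\Omega}$ is Kirchhoff's ellipse, and $\Omega_m(0)=(1-Q_{2m}^2)/4$. The intervals $I_m=\{|\Omega-\Omega_m|<\Omega_m^n\}$ are disjoint, and the set of V-states
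\[
\cZ_\EE=\big\{(\Omega,R):\ 0<\Omega<\Omega_*,\ \ \|R-R_{\EE,\Omega}\|_{C^1}<\Omega^{2n},\ \ F(\EE,\Omega,R)=0\big\}
\]
has the following structure.
\begin{enumerate}
\item Over the complement of the $I_m$ in $(0,\Omega_*)$, it is the graph of an analytic function of $\Omega$.
\item Over each $I_m$ it consists of two analytic arcs. Either they cross transversally at one point, or they are disjoint and each joins one end of $I_m$ to the boundary $\|R-R_{\EE,\Omega}\|_{C^1}=\Omega^{2n}$ of the tube.
\item For each $m\ge m_0$, the arcs cross for only finitely many $\EE\in[0,\bar\EE]$.
\item There is an absolute constant $\EE_0>0$ such that, for $\bar\EE=\EE_0$, one can take $m_0=2$ and $\Omega_*=1/5$.
\end{enumerate}
\end{theorem}

Taking $\bar\EE=\EE_0$ when $\EE\le\EE_0$, and $\bar\EE=\lceil\EE\rceil$ otherwise, we obtain the following.

\begin{corollary}
There is a countable set $\mathcal E$ such that, for every $\EE\in(0,\infty)\setminus\mathcal E$, the set $\cZ_\EE$ has infinitely many connected components. They are analytic arcs: one from $\Omega_*$ to $I_{m_0}$, and one from $I_m$ to $I_{m+1}$ for each $m\ge m_0$. If in addition $\EE\le\EE_0$, the bifurcations at $Q_4,Q_6,Q_8,\dots$ are all broken.
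\end{corollary}

\begin{remark}
The set $\cZ_0$ is connected, so the disconnection is not caused by the choice of the tube. The proof shows that the two arcs over $I_m$ are at distance $O(\Omega_m^\infty)$, and that the half-length $\ell$ of the patches satisfies $\ell^2(1+\EE\ell)\asymp1/\Omega$.
\end{remark}

\section{The approximate two-fold branch}\label{sec:app}

In this section we construct profiles $R_{\EE,\Omega}$ which solve \eqref{F} up to an error $O(\Omega^\infty)$.

\subsection{Function spaces}
Rescaling a patch of half-length $\ell$ to half-length $1$ preserves $\Omega$ and replaces $\EE$ by $\lambda=\EE\ell$. We seek the rescaled boundary in the form
\[X(\eta)=(x(\eta),\Omega y(\eta)),\qquad x=\cos\eta,\]
and we need estimates which are uniform in $\lambda\in[0,\infty)$. Put
\[
\Lambda=1+\lambda,\quad\delta=\Omega\Lambda^2,\quad w=(\Lambda+\Lambda^2\sin^2\eta)^{1/2},\quad Z=w^{-1}\partial_\eta,\quad h=\frac{\Omega y}{\sin\eta}.
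\]
Until Section \ref{sec:area}, the parameters $\lambda\ge0$ and $\delta\in[0,\delta_0]$ are independent, with $\delta_0$ small. Distances on $\T$ are measured in the metric $w\,d\eta$.

Let $\cB$ be the algebra of functions of $(\eta,\lambda,\delta)$ which stay bounded and continuous under repeated application of $Z$, $\lambda\partial_\lambda$ and $\partial_\delta$. The bounds amount to uniform $C^\infty$ bounds in the \emph{charts}
\[\eta=\eta_1+u/w_1,\qquad\lambda=\lambda_1e^\tau,\qquad w_1=w(\eta_1,\lambda_1),\]
with $u$ and $\tau$ bounded. The functions $w/\Lambda$, $\Lambda/w^2$, $Zw/w$ and $\varsigma=\Lambda\sin\eta/w$ belong to $\cB$. Moreover $|\varsigma|\asymp\min(1,\operatorname{dist}(\eta,\{0,\pi\}))$, so an odd element of $\cB$ can be divided by $\varsigma$ within $\cB$.

We call $y$ \emph{admissible} if it is odd and $\pi$-antiperiodic, $Zy\in\cB$, and $y/\sin\eta\ge cw$. Integrating from the nearest tip $\eta\in\{0,\pi\}$ shows that $y/(w\sin\eta)$ is then an invertible element of $\cB$. In particular $h\asymp\Omega w$ and $hw\in\delta\cB$.

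\subsection{Structure of the kernel}\label{sec:kernel}
Let $y$ be admissible. We add to $G_\lambda$ a constant, smooth in $\lambda$ and zero near $\lambda=0$, so that the resulting kernel $G$ equals $K_0(\lambda r)$ for $\lambda\ge1$. Write $\mathsf G(\eta,\tilde\eta)=G(|X-\tilde X|)$. Fix a chart containing $\eta$. We treat the explicit factor $\Omega$ in $X$ as one more independent variable, through
\[\kappa=\Omega w_1^2\in[0,C\delta_0].\]
Let $d$ be the distance from $\tilde\eta$ to $\{\eta,-\eta\}$.

For $d\ge c$ we have $\Lambda|x-\tilde x|\asymp d$. Also, $\Lambda\Omega(y-\tilde y)$ is $\kappa$ times a function which is $O(1+d)$ with all its derivatives. Hence $\mathsf G$ and its derivatives in the chart variables, in $\delta$ and in $\kappa$ decay exponentially in $d$, uniformly. (For $\lambda\le1$, $d$ is bounded.)

For small $d$, the function $G(r)+I_0(\lambda r)\log(\Lambda r)$ is smooth in $\Lambda^2r^2$ with uniform bounds, and
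\[
|X-\tilde X|^2=4\sin^2\frac{\eta-\tilde\eta}2\Big(\sin^2\frac{\eta+\tilde\eta}2+\Omega^2B^2\Big),\qquad B=\frac{y(\eta)-y(\tilde\eta)}{2\sin\frac{\eta-\tilde\eta}2}.
\]
Here $B/w_1$ is bounded in $C^\infty$. Near a tip, $\Lambda\asymp w_1^2$. Away from the tips only one of the two sines can vanish, and the other is of size $w_1/\Lambda$. Put $u_\pm=w_1(\eta\pm\tilde\eta)$, the angles being reduced modulo $2\pi$. In all cases we obtain
\begin{equation}\label{local}
\mathsf G=-I\log|u_-|-\tfrac12I\log(u_+^2+\kappa^2b^2)+H,\qquad I=I_0(\lambda|X-\tilde X|),
\end{equation}
where away from the tips only the logarithm with small argument is present. The functions $I,b,H$ are uniformly bounded in $C^\infty$. On $u_+=0$ we have $\kappa b=2w_1h$, so $b\ge c$ there.

\begin{lemma}\label{layer}
If $y$ is admissible and $f\in\cB$, then $\cK[wf]\in\cB$, with smooth dependence on any further parameter. Moreover
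\[V_0:=\frac{\cK x'+\Omega^2y}{x'}\in h\,(1+\delta\cB).\]
\end{lemma}
\begin{proof}
The region $d\ge c$ and the first and last terms of \eqref{local} give smooth contributions with uniform bounds. In the middle term we take $z=u_+/b$ as integration variable near $u_+=0$. This leaves $\int\log(z^2+\kappa^2)\varphi(z)dz$, where $\varphi$ is compactly supported and smooth in all variables. The $\kappa$-derivative of the logarithm is $2\pi$ times the Poisson kernel, whose Fourier transform is $e^{-\kappa|k|}$. The integral is therefore smooth up to $\kappa=0$, with uniform bounds. Substituting $\kappa=\delta w_1^2/\Lambda^2$ proves the first claim.

For $0<\eta<\pi$, folding the lower half of the curve onto the upper half gives
\[
\cK x'=-\frac1{2\pi}\int_{-1}^1\big(G(r_-)-G(r_+)\big)d\tilde x,\qquad r_\pm^2=(x-\tilde x)^2+\Omega^2(y\pm\tilde y)^2.
\]
Put $\tilde x=x+\Omega z$ and let $\Omega\to0$ with $y$ and $\lambda$ fixed. By \eqref{Gbound} and dominated convergence,
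\[\Omega^{-1}\cK x'\to-\frac1{4\pi}\int_\R\log(1+4y^2/z^2)\,dz=-y.\]
Since $\Lambda x'=-w\varsigma$, Taylor's formula in $\kappa$ gives $\Lambda\cK x'=-\Lambda\Omega y+(\Omega w^2)^2f$ with $f\in\cB$ odd. Hence $V_0=h-\Omega^2w^3f/\varsigma-\Omega h$, which is the second claim.
\end{proof}

\subsection{The limiting vortex sheet}
By \eqref{grad},
\begin{equation}\label{calG}
\partial_\eta[\Psi(X)]=\Omega x'\,\cG[y],\qquad \cG[y]:=\cK y'-x-y'V_0,\qquad V=V_0+\frac{x\,\cG[y]}{xy'-x'y}.
\end{equation}
The function $\cG[y]$ lies in $\cB$, and it is even and $\pi$-antiperiodic. At $\delta=0$ it equals $\cK^0y'-x$, where $\cK^0$ denotes $\cK$ at $\Omega=0$.

\begin{lemma}\label{sheet}
The map $f\mapsto\cK^0[wf]$ is a bijection of the even, $\pi$-antiperiodic elements of $\cB$. The odd solution of $\cK^0y_0'=\cos\eta$ is admissible and satisfies
\begin{equation}\label{y0}
y_0'\ge cw\cos\eta,\qquad 0\le\lambda\partial_\lambda y_0'\le y_0'\qquad\text{for }|\eta|\le\pi/2.
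\end{equation}
\end{lemma}
\begin{proof}
Use elliptic coordinates $x_1+ix_2=\cosh(\xi+i\eta)$, $\xi\ge0$, outside the slit $[-1,1]$. The single layer potential $U$ of $wf\,d\eta$ is odd in $x_1$, vanishes at infinity, and satisfies
\[
-U_{\xi\xi}-U_{\eta\eta}+\lambda^2(\sinh^2\xi+\sin^2\eta)U=0,\qquad U|_{\xi=0}=\cK^0[wf],\qquad -U_\xi|_{\xi=0}=wf.
\]
Inverting $\cK^0$ thus amounts to solving the Dirichlet problem. The maximum principle bounds $U$ by its boundary data. On a boundary square of side $1/w_1$, rescaled to unit size, the equation has coefficients uniformly bounded in $C^\infty$. Schauder estimates then bound all $Z^jf$. The bounds for the $\lambda\partial_\lambda$ derivatives, and continuity in $\lambda$, follow from the resolvent identity and Lemma \ref{layer}.

Now take the boundary data $\cos\eta$ and work in $x_1>0$, where $U\ge0$. Let $\varphi$ be the positive decreasing solution of $\varphi''(z)=z^2\varphi(z)$ on $\R_+$ with $\varphi(0)=1$. The functions
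\[e^{-\xi}\cos\eta,\qquad\varphi(\sqrt\lambda\,\xi)\cos\eta,\qquad x_1e^{-\lambda|x_2|}\]
are nonnegative supersolutions with the same boundary values as $U$, so they lie above $U$. Comparing derivatives at $\xi=0$ gives $y_0'\ge\max(1,c\sqrt\lambda,\lambda|\sin\eta|)\cos\eta$. This is the first inequality in \eqref{y0}, and admissibility follows by integration.

The function $U_1=\lambda\partial_\lambda U$ has zero boundary values and $(-\Delta+\lambda^2)U_1=-2\lambda^2U\le0$. So $U_1\le0$, and $\lambda\partial_\lambda y_0'\ge0$. Finally,
\[
(-\Delta+\lambda^2)(U-U_1)\le2\lambda^2x_1e^{-\lambda|x_2|}=(-\Delta+\lambda^2)\big[x_1(1+\lambda|x_2|)e^{-\lambda|x_2|}\big].
\]
Hence $U-U_1\le x_1(1+\lambda|x_2|)e^{-\lambda|x_2|}\le x_1$, with equality on the slit. Since $\partial_\xi x_1=0$ there, we get $y_0'-\lambda\partial_\lambda y_0'\ge0$.
\end{proof}

\begin{proposition}\label{borel}
There is an admissible $y$ such that $Z(y-y_0)\in\delta\cB$ and $\cG[y]\in\delta^j\cB$ for all $j$, and which for $\lambda=0$ describes Kirchhoff's ellipse.
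\end{proposition}
\begin{proof}
Let $y$ be admissible, and let $z$ have the same symmetries, with $Zz\in\cB$. For a small parameter $\beta$, the function $\cG[y+\beta z]-\cG[y]-\beta\cK^0z'$ vanishes at $\beta=0$ and at $\delta=0$. By Lemma \ref{layer} it lies in $\beta\delta\cB$. Taking $\beta=\delta^j$, $j\ge1$, gives
\begin{equation}\label{step}
\cG[y+\delta^jz]-\cG[y]-\delta^j\cK^0z'\in\delta^{j+1}\cB.
\end{equation}
Lemma \ref{sheet} therefore determines a unique formal solution $\sum\delta^jy_j(\eta,\lambda)$, with $Zy_j\in\cB$. Put $y=y_0+\sum_{j\ge1}\chi_0(\delta/\delta_j)\delta^jy_j$, with $\delta_j\to0$ fast enough as in Borel's lemma. By \eqref{step}, $\cG[y]\in\delta^j\cB$ for all $j$.

For $\lambda=0$ the ellipse is an exact solution which is smooth in $\delta=\Omega$. By uniqueness it differs from $y|_{\lambda=0}$ by a function of $(\eta,\delta)$ which is flat at $\delta=0$. We add this function to $y$.
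\end{proof}

\subsection{Fixing the area}\label{sec:area}
Given $\EE$ and a small $\Omega$, we put $\lambda=\EE\ell$ and determine $\ell$ from
\begin{equation}\label{area}
\ell^2\,\Omega\int_\T y\sin\eta\,d\eta=\pi.
\end{equation}
The integral is $\asymp\Lambda$. By \eqref{y0}, $\ell\partial_\ell y/y\in[0,1]+O(\delta)$. So the logarithmic derivative in $\ell$ of the left side lies in $[2,3]+O(\delta)$. The left side tends to $0$ with $\ell$, and it exceeds $\pi$ before $\delta$ reaches $\delta_0$. Thus for $\Omega\le\bar\Omega$, with $\bar\Omega$ small depending on $\bar\EE$, there is a unique solution, and
\begin{equation}\label{scales}
\ell^2\Omega\Lambda\asymp1,\qquad\Omega\Lambda^3\le C,\qquad\Omega\le\delta\le C\Omega^{1/3}.
\end{equation}
In particular $O(\delta^\infty)=O(\Omega^\infty)$.

A dot will denote $\Omega\,d/d\Omega$ along this family, at fixed $\EE$ and $\eta$. Differentiating \eqref{area} gives $\dot\ell/\ell\in[-\frac12,-\frac13]+O(\delta)$, whence
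\begin{equation}\label{alpha}
\alpha:=\dot h/h=1+\dot y/y\ge\tfrac12-C\delta.
\end{equation}
By \eqref{y0} we have $xy'-x'y\ge cw$. Then \eqref{calG} and Lemma \ref{layer} give
\begin{equation}\label{Vh}
V/h-1=O(\delta),\quad\text{and the same bound for its dot and $Z$ derivatives.}
\end{equation}

The curve $\ell X$ is star-shaped, and we let $R_{\EE,\Omega}$ be its profile. The change of parameter $\eta\mapsto\theta$ and its inverse have tame derivatives. Hence $1/R_{\EE,\Omega}$, $1/V$ and all derivatives of $R_{\EE,\Omega}$ in $(\theta,\Omega)$ are tame and continuous in $\EE$. For each $j$,
\begin{equation}\label{resid}
\Big\|\frac{d^j}{d\Omega^j}F(\EE,\Omega,R_{\EE,\Omega})\Big\|_{C^1}=O(\Omega^\infty)
\end{equation}
uniformly in $\EE\in[0,\bar\EE]$, and the left side vanishes for $\EE=0$.

\section{Spectral study}\label{sec:spec}

We now study the linearized operator \eqref{lin} at $R_{\EE,\Omega}$. Our aim is the following result.

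\begin{proposition}\label{spec}
There are $a$ and $\bar\Omega>0$ such that, for $\EE\le\bar\EE$ and $\Omega\le\bar\Omega$, the following holds in the polar parametrization.
\begin{enumerate}
\item $V>\Omega^a$, and $\cL$ has at most one eigenvalue in $[-\Omega^a,\Omega^a]$, counted with multiplicity.
\item Such an eigenvalue $\mu$ satisfies $d\mu/d\Omega\ge\Omega^a$.
\item The number of negative eigenvalues tends to infinity as $\Omega\to0$.
\end{enumerate}
\end{proposition}

\subsection{Structure of the linearized operator}
We use the parameter $s=\int_0^\eta d\eta/h$ on $\R/T\Z$, where $c/\delta\le T\le C/\Omega$. We write $D=-i\partial_s$, and $\|\cdot\|$ for the norm of $L^2(ds)$. The coefficient $V$ in this parameter is the quotient $V/h$ of \eqref{Vh}.

Put $\nu=\delta^{1/10}$. Call a kernel \emph{slow} if its derivatives of each order $j$ are $O(\nu^j|\log\Omega|)$. If $\cS$ has a slow kernel and $\chi$ is bounded and vanishes near $0$, then integration by parts and \eqref{scales} give
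\begin{equation}\label{slow}
\|\chi(D)\cS\|+\|\cS\chi(D)\|=O(\delta^\infty).
\end{equation}
Let $M(D)$ be the convolution with $\check M(s)=-\frac1{2\pi}\chi_0(\nu s)\big(\log|s|+\frac12\log(s^2+4)\big)$. Outside any fixed neighbourhood of $k=0$,
\[M(k)=\frac{1+e^{-2|k|}}{2|k|}+O(\delta^\infty),\]
and this may be differentiated. In that region $1-M$ has only two zeros $\pm k_*$, and $M'(k_*)\le-c$. Up to $O(\delta^\infty)$, $k_*$ is Rayleigh's neutral wavenumber, the root of $2k=1+e^{-2k}$.

\begin{lemma}\label{struct}
On even functions, $V-\cK=1-M(D)+\cP-\cS$. Here $\cS$ has a slow kernel, and $\cP$ is the sum of a real multiplication and an operator with a real symmetric kernel supported in $|s-\tilde s|\le1/\nu$. On $L^2$ and on $L^\infty$,
\begin{equation}\label{P}
\|\cP\|\le C\delta^{3/4},\qquad\|\operatorname{ad}_D^j\cP\|\le C_j\delta^{j-1/4}.
\end{equation}
Furthermore,
\begin{equation}\label{Gdot}
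\dot{\mathsf G}=-\chi_0(\nu(s+\tilde s))\frac{4\alpha(s)}{(s+\tilde s)^2+4}+(\text{a slow kernel})+(\text{a kernel of norm }o(1)\text{ on }L^2).
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_s=hwZ$ with $hw\in\delta\cB$. So the $j$th $s$-derivatives of a function which is uniformly smooth in charts are $O(\delta^j)$. This applies to $\mathsf G$ in the region $d\ge c$. It also applies to the quotients $u_\pm/(\kappa(s\pm\tilde s))$, which are bounded below. Thus \eqref{local} becomes
\[\mathsf G=-I\log|s-\tilde s|-\tfrac12I\log\big((s+\tilde s)^2+4b_1^2\big)+H_1,\qquad 4b_1^2=\frac{\Omega^2B^2(s+\tilde s)^2}{\sin^2\frac{\eta+\tilde\eta}2}.\]
Here $b_1^2=1$ on $s+\tilde s=0$, and the $j$th derivatives of $I$, $b_1^2$ and $H_1/|\log\Omega|$ are $O(\delta^j)$.

Multiply the two singular terms by $\chi_0(\nu(s-\tilde s))$ and $\chi_0(\nu(s+\tilde s))$ respectively. What remains of $\mathsf G$ is slow. On even functions we may replace $\tilde s$ by $-\tilde s$ in the second term, and the resulting kernel is symmetric. On the supports of the cutoffs, $I-1=O(\delta^2/\nu^2)$ and $b_1^2-1=O(\delta/\nu)$. Replacing $I$ and $b_1^2$ by $1$ gives $M(D)$. We put the error, together with $V-1$, into $\cP$. The operator $(\partial_s+\partial_{\tilde s})^j$ acts only on $I$ and $b_1^2$, and gains $\delta^j$. Schur's test and \eqref{Vh} now give \eqref{P}.

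For \eqref{Gdot}, differentiate \eqref{local} in a fixed chart and apply the same cutoffs. The remainder is again slow. On the supports $\dot I=O(\delta^2/\nu^2)$, so the terms containing $\dot I$ have norm $o(1)$. The remaining singular term is
\[-I\,\frac{4b_1^2}{(s+\tilde s)^2+4b_1^2}\,\frac{(\kappa b)^{\textstyle\cdot}}{\kappa b}.\]
Its last factor is $\alpha(s)+O(\delta/\nu)$, because $\kappa b=2w_1h$ on $u_+=0$.
\end{proof}

If $\chi_1,\chi_2$ are fixed bounded functions whose supports are at positive distance, one of them compact, then
\begin{equation}\label{disj}
\|\chi_1(D)\cP\chi_2(D)\|=O(\delta^\infty).
\end{equation}
Indeed, take $\psi\in C_c^\infty$ equal to $1$ on one support and $0$ on the other. Then $\cP$ may be replaced by $\pm\operatorname{ad}_{\psi(D)}^j\cP$, whose norm is at most $C_j\|\operatorname{ad}_D^j\cP\|$.

\subsection{Localization in frequency}
\begin{lemma}\label{low}
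There is a small $k_0>0$ such that, for small $\Omega$, we have $\langle\cL f,f\rangle\le-\frac13\|f\|^2$ for every even $f$ of mean zero with frequencies in $[-k_0,k_0]$.
\end{lemma}
\begin{proof}
We may assume that $f$ is real. Up to a constant, $G/2\pi$ is the Green function of $-\Delta+\lambda^2$. Hence for every compactly supported continuous $U\in H^1(\R^2)$,
\[\langle\cK f,f\rangle\ge2\int U(X(s))f(s)\,ds-\int_{\R^2}\big(|\nabla U|^2+\lambda^2U^2\big).\]
In elliptic coordinates take $U=f(s(\eta))\chi_0(k_0\xi/h(\eta))$. It is continuous across the slit because $f$ is even. We have $d\eta=h\,ds$, $\|f_s\|\le k_0\|f\|$, $h_s/h=O(\delta)$ and $hw=O(\delta)$. These bound the energy of $U$ by $C(k_0+k_0^{-3}\delta^2)\|f\|^2$.

The coordinates $\zeta=\eta-i\xi$ of the point $X(\eta_1)$ satisfy
\[2\,\big|\sin\tfrac{\zeta-\eta_1}2\,\sin\tfrac{\zeta+\eta_1}2\big|=h(\eta_1)|\sin\eta_1|.\]
One of the two sines has modulus at least $c|\sin\eta_1|$, so $\zeta=\pm\eta_1+O(h)$. For small $k_0$ this gives $U(X(s))=f(s+O(1))$, and so $\|U(X)-f\|\le Ck_0\|f\|$. Therefore $\langle\cK f,f\rangle\ge(2-Ck_0-o(1))\|f\|^2$. Since $V=1+O(\delta)$, the lemma follows.
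\end{proof}

\begin{lemma}\label{loc}
Let $\chi$ be a fixed bounded function which vanishes near $\pm k_*$. For every even $f$ of mean zero,
\[\|\chi(D)f\|\le C\|\cL f\|+O(\delta^\infty)\|f\|.\]
\end{lemma}
\begin{proof}
We may assume that $\chi$ is smooth, even, and equal to $1$ outside small neighbourhoods of $\pm k_*$. Let $\tilde\chi$ be another such function, equal to $1$ near $\operatorname{supp}\chi$. Split $\chi=\chi_1+\chi_2$ with $\chi_1(k)=\chi_0(k/k_0)$.

On $\operatorname{supp}\chi_2$ we have $|1-M|\ge c$, so
\[\|\chi_2(D)f\|\le C\|\cL f\|+C\|\chi_2(D)(\cP-\cS)f\|.\]
By Lemma \ref{low},
\[\|\chi_1(D)f\|\le3\|\cL\chi_1(D)f\|\le C\|\cL f\|+C\|[\cP-\cS,\chi_1(D)]f\|.\]
The terms containing $\cS$ are negligible, by \eqref{slow} applied to $\chi_2$ and $1-\chi_1$. Using \eqref{P} and \eqref{disj}, we find
\[\|\chi(D)f\|\le C\|\cL f\|+C\delta^{3/4}\|\tilde\chi(D)f\|+O(\delta^\infty)\|f\|.\]
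Iterating along a chain of such cutoffs proves the lemma.
\end{proof}

\subsection{Simplicity and transversality}
\begin{proof}[Proof of Proposition \ref{spec}]
Assertion (3) follows from Lemma \ref{low}, since $T\to\infty$.

(1) We already know that $1/V$ is tame. Let $\rho\ne0$ be a complex combination of eigenfunctions with eigenvalues in $[-\Omega^a,\Omega^a]$, and put $f\,ds=\rho\,d\theta$. The change of parameter is tame, so $\|\cL f\|\le\Omega^3\|f\|$ if $a$ is large. Let $\chi_+$ be a smooth cutoff supported near $k_*$ and equal to $1$ on a smaller neighbourhood, and put $f_+=\chi_+(D)f$. We will show that $f_+(0)\ne0$. The linear form $\rho\mapsto f_+(0)$ is then injective, which proves (1).

Since $f$ is even, Lemma \ref{loc} gives $\|f\|\le C\|f_+\|\le C\sqrt T\|f_+\|_\infty$. Put $\cL_1=1-M(D)+\cP$. Then
\[\cL_1f_+=\chi_+(D)(\cL f+\cS f)+[\cP,\chi_+(D)]f.\]
On frequencies close to $\pm k_*$ the commutator is $O(\delta^\infty)$, by \eqref{disj}. The other frequencies of $f$ are controlled by Lemma \ref{loc}. Hence $\|\cL_1f_+\|\le C\Omega^3\|f\|$. The function $(k-k_*)/(1-M(k))$ is smooth near $\operatorname{supp}\chi_+$. Once cut off, it defines a multiplier which is uniformly bounded from $L^2$ and from $L^\infty$ into $L^\infty$. Applying it to $(1-M(D))f_+=\cL_1f_+-\cP f_+$ gives
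\begin{equation}\label{mod}
\|(D-k_*)f_+\|_\infty\le C\delta^{3/4}\|f_+\|_\infty.
\end{equation}

Let $\mathsf A(s,\tilde s)$ be the kernel of the integral part of $-\cL_1$. It is real and symmetric, with range $1/\nu\ll T$. Define the flux through $\sigma$ by
\[J(\sigma)=\operatorname{Im}\iint_{s<\sigma<\tilde s}\mathsf A(s,\tilde s)\overline{f_+(s)}f_+(\tilde s)\,ds\,d\tilde s.\]
Then $J'=-\operatorname{Im}(\overline{f_+}\cL_1f_+)$. So the oscillation of $J$ is at most $C\Omega^3T\|f_+\|_\infty^2=o(1)\|f_+\|_\infty^2$. By \eqref{P} and \eqref{mod}, we may replace $\mathsf A$ by $\check M(s-\tilde s)$ and $f_+(s)$ by $f_+(\sigma)e^{ik_*(s-\sigma)}$. The error is $O(\delta^{3/4}\nu^{-3}|\log\nu|)\|f_+\|_\infty^2$. Since $\int_0^\infty z\check M(z)\sin(kz)\,dz=-\frac12M'(k)$, we obtain
\[J(\sigma)=-\tfrac12M'(k_*)|f_+(\sigma)|^2+o(1)\|f_+\|_\infty^2.\]
Comparing $\sigma=0$ with a maximum point of $|f_+|$ gives $|f_+(0)|=(1-o(1))\|f_+\|_\infty>0$.

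(2) Now let $\rho$ be a real eigenfunction. Then $\dot\mu\int\rho^2d\theta$ is the dot derivative of the quadratic form of $\cL$, with $\rho(\theta)$ held fixed. If we instead hold the density with respect to $d\eta$ fixed, then $\rho$ varies at the rate $\partial_\theta(\beta\rho)$, with $\beta$ tame in $C^1$. This changes the derivative by $\mu\int\beta'\rho^2d\theta$, which is $o(1)\|f\|^2$ for large $a$. By \eqref{Vh},
\[\dot\mu\int\rho^2d\theta=\int\alpha f^2ds-\frac1{2\pi}\iint\dot{\mathsf G}\,f(s)f(\tilde s)\,ds\,d\tilde s+o(1)\|f\|^2.\]
Insert \eqref{Gdot}. The slow kernel contributes $o(1)\|f\|^2$: its norm is $O(T|\log\Omega|)$, the low frequencies of $f$ are $O(\Omega^3)\|f\|$, and \eqref{slow} handles the others. The kernel $\frac2{\pi(s^2+4)}$ has symbol $e^{-2|k|}$, and $e^{-2|D|}f=e^{-2k_*}f+o(1)\|f\|$ by Lemma \ref{loc}. With \eqref{alpha} we get
\[\dot\mu\int\rho^2d\theta=(1+e^{-2k_*})\int\alpha f^2ds+o(1)\|f\|^2\ge\tfrac12\|f\|^2.\]
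The ratio $\int\rho^2d\theta/\|f\|^2$ is tame, so (2) follows after increasing $a$.
\end{proof}

\section{Structure of the bifurcation diagram}\label{sec:diag}

Here we prove assertions (1), (2) and (4) of Theorem \ref{main}. Two settings are treated together.

In setting (I), $\bar\EE$ is arbitrary and $\bar\Omega$ is given by Proposition \ref{spec}.

In setting (II), $\bar\EE$ is small and $\bar\Omega=2/9$. We start from the profiles built for $\EE\le1$ and small $\Omega$, and glue them to Kirchhoff's profiles by a fixed partition of unity in $\Omega$. The two families agree at $\EE=0$. Proposition \ref{spec} extends to the additional compact range of $\Omega$, for a larger $a$ and small $\bar\EE$. Indeed, at $\EE=0$ a zero eigenvalue is simple and has positive derivative by \eqref{love}. These two properties do not depend on the parametrization and are stable under perturbation.

\subsection{The resonant set}
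Let $\mu_1\le\mu_2\le\dots$ be the min-max values of $\cL$. They are continuous in $(\EE,\Omega)$, with tame local Lipschitz constants in $\Omega$. By Proposition \ref{spec}, $\mu_m$ is negative for small $\Omega$ and has at most one zero $\Omega_m(\EE)$. At fixed $\Omega$, compactness of $[0,\bar\EE]$ shows that $\mu_m>0$ for all $\EE$ when $m$ is large. So for large $m$ the function $\Omega_m$ is defined and continuous on $[0,\bar\EE]$, and it tends uniformly to $0$. By \eqref{love}, $\Omega_m(0)=(1-Q_{2m}^2)/4$. In setting (II), $\mu_1$ has no zero, and $\Omega_m$ is defined and less than $1/6$ for every $m\ge2$.

Let $\cL_m$ be the operator at $\Omega_m$. Let $\rho_m$ span its kernel, with $\|\rho_m\|_{C^1}=1$, and put $\gamma_m=\langle\partial_\Omega\cL\,\rho_m,\rho_m\rangle$. Proposition \ref{spec} and \eqref{ell} have three consequences for $\Omega\le\frac9{10}\bar\Omega$.
\begin{itemize}
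\item The number $1/\gamma_m$ and the norm of the inverse of $\cL_m$ on $\cX\cap\rho_m^\perp$ are tame.
\item The number $1/(\Omega_m-\Omega_{m+1})$ is tame, since $\mu_{m+1}>\Omega_m^a$ at $\Omega_m$.
\item The product $\operatorname{dist}(\Omega,\{\Omega_m\})\,\|\cL^{-1}\|_{\cX\to\cX}$ is tame. Indeed, if $|\mu_j|\le\Omega^{3a}$, then $\mu_j$ vanishes within distance $2\Omega^{-a}|\mu_j|$ of $\Omega$.
\end{itemize}

We choose $n$ large compared with all these exponents and those of Lemma \ref{reg}. In the rest of this section the exponent $C$ is independent of $n$. We then arrange that
\begin{equation}\label{res4}
\Big\|\frac{d^j}{d\Omega^j}F(\EE,\Omega,R_{\EE,\Omega})\Big\|_{C^1}\le\Omega^{4n},\qquad j\le3,\quad\Omega<\Omega_*.
\end{equation}
In setting (I) this follows from \eqref{resid} if $m_0$ is large and $\Omega_*=(\Omega_{m_0-1}+\Omega_{m_0})/2$. In setting (II) we take $m_0=2$ and $\Omega_*=1/5$. Then \eqref{resid} gives \eqref{res4} for small $\Omega$. On the remaining compact range it holds after decreasing $\bar\EE$, because the residual vanishes at $\EE=0$. This defines $\EE_0$.

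\subsection{Far from the resonant set}
Outside the intervals $I_m$ we have $\|\cL^{-1}\|\le\Omega^{-n-C}$. The map $\rho\mapsto\rho-\cL^{-1}F(\EE,\Omega,R_{\EE,\Omega}+\rho)$ has Lipschitz constant at most $\Omega^{n-C}$ on the ball of radius $\Omega^{2n}$, and it moves the origin by at most $\Omega^{3n-C}$. So the ball contains exactly one solution. It is analytic in $\Omega$, by the implicit function theorem for $F$. This proves (1).

\subsection{Close to the resonant set}\label{sec:LS}
Put $\Omega=\Omega_m+\Omega_m^n\tau$ and $R=R_{\EE,\Omega}+\Omega_m^{2n}\rho$, where $|\tau|\le2$. By Taylor's formula, Lemma \ref{reg} and \eqref{res4},
\[\Omega_m^{-2n}F=\cL_m\rho+\Omega_m^n\tau\,\partial_\Omega\cL\,\rho+O(\Omega_m^{2n-C}).\]
This holds in $C^3$ with respect to $(\tau,\rho)$, on balls of tame radius. Write $\rho=\sigma\rho_m+\omega$ with $\omega\perp\rho_m$. By contraction, the equation $F\in\R\rho_m$ has a unique solution $\omega(\tau,\sigma)$, which is $O(\Omega_m^{n-C})$ in $C^3$. In particular the solutions in the tube have $|\sigma|<2$. The remaining equation is $\Phi=0$, where
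\begin{equation}\label{Phi}
\Phi(\tau,\sigma):=\frac{\langle F,\rho_m\rangle}{\gamma_m\Omega_m^{3n}}=\tau\sigma+O(\Omega_m^{n-C})\qquad\text{in }C^3([-2,2]^2).
\end{equation}

Since $n$ is large and $\Omega_m<1/4$, the error is small for all $m$ at once. Therefore $\Phi$ has exactly one critical point, a nondegenerate saddle near the origin. Outside a small disc, its zero set consists of four graphs over the half-axes. By the Morse lemma, these form two transversal curves if the critical value is zero. Otherwise they form two disjoint arcs, each joining a $\tau$ half-axis to a $\sigma$ half-axis. The arcs are analytic because $F$ is.

Along the graphs over the $\sigma$-axis, consider
\[\Omega^{-2n}\|R-R_{\EE,\Omega}\|_{C^1}=(\Omega_m/\Omega)^{2n}\|\sigma\rho_m+\omega\|_{C^1}.\]
It is close to $|\sigma|$, and it increases strictly with $|\sigma|\ge\frac12$, since $\omega$ and $(\Omega_m/\Omega)^{2n}-1$ are small in $C^1$. So each of these graphs leaves the tube exactly once. This proves (2) and (4). By \eqref{resid}, $\Phi$ and $\nabla\Phi$ are $O(\Omega_m^\infty)$ at the origin, and hence so is the distance between the two arcs.

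\section{Breakdown of the diagram}\label{sec:break}

It remains to prove assertion (3) of Theorem \ref{main}. From now on $m$ is fixed, and no uniformity is needed.

\subsection{Analyticity of the splitting}
The arcs over $I_m$ cross if and only if they contain a solution at which $D_{(\Omega,R)}F$ is not onto. Such a solution lies near the centre of the region studied in Section \ref{sec:LS}, and this region varies continuously with $\EE$. For $\EE$ near a given $\EE_1$, we may therefore test for a crossing with $\Omega_m$, $\rho_m$ and the reference profiles frozen at $\EE_1$. Let $\mathfrak c(\EE)$ be the critical value of $\langle F,\rho_m\rangle$ on the surface $\{F\in\R\rho_m\}$. The arcs cross exactly when $\mathfrak c(\EE)=0$.

If $\EE_1>0$, this surface is an analytic graph over the coordinates $(\Omega,\langle R,\rho_m\rangle)$, and it depends analytically on $\EE$. The critical point is nondegenerate, so $\mathfrak c$ is analytic near $\EE_1$. Hence the accumulation points of crossing parameters form an open and closed subset of $(0,\bar\EE]$. It is therefore enough to show that there is no crossing for small $\EE>0$. The crossing parameters then have no accumulation point in $[0,\bar\EE]$.

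Take $\EE_1=0$. The patch is centred and has area $\pi$, so the last term in \eqref{split} only replaces $\Omega$ by $\Omega+t_0c_\EE$. This does not change the critical value. Thus $\mathfrak c(\EE)=\mathfrak C(t_0,t_0^2c_\EE)$, where
\[\mathfrak C(t_0,t)=\sum C_{ij}t_0^it^j\]
is the critical value for the kernel $G^{t_0,t}$. By Lemma \ref{reg} it is analytic near $(0,0)$. Suppose that $\mathfrak C\not\equiv0$. Among the nonzero $C_{ij}$ take those with $i+2j$ minimal, and among these the one with $j$ maximal. Since $c_\EE\to\infty$ logarithmically, the term $C_{ij}t_0^{i+2j}c_\EE^j$ dominates the rest of the series. So $\mathfrak c(\EE)\ne0$ for small $\EE>0$. The theorem is thus reduced to the next statement.

\begin{proposition}\label{quartic}
For each $m\ge2$ we have $\mathfrak C(0,t)=C_mt^{m-1}+O(t^m)$ with $C_m\ne0$.
\end{proposition}

\subsection{An algebraic obstruction}
\begin{lemma}\label{obs}
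Let $m\ge2$, $Q=Q_{2m}$ and $\Omega=(1-Q^2)/4$. There is no real odd polynomial $S(\xi)=Q\xi+\cdots$ such that, with $A(\xi)=\int_0^\xi S$,
\begin{equation}\label{top}
(1-2\Omega)\,\xi S-A(\xi)-A(S)-\tfrac12\xi^2S^2=O(\xi^{2m+2}).
\end{equation}
\end{lemma}
\begin{proof}
Assume \eqref{top}. Take $p=\xi S(\xi)$ as variable in place of $\xi^2$, and define $\phi(p)=\sum_{j\ge1}\phi_jp^j$ by $S/\xi=Qe^{-2\phi}$. Then $\xi^2=pe^{2\phi}/Q$ and $S^2=Qpe^{-2\phi}$. Moreover,
\[
dA(\xi)=(\tfrac12+p\phi')\,dp,\qquad dA(S)=\big(\tfrac12-2\Omega-p-p\phi'+O(p^m)\big)\,dp,
\]
where the second identity comes from \eqref{top}. For $k\ge0$ put $N=2k+2$ and
\[\Theta_k^\pm=(2N\Omega-1+Np)e^{N\phi}\pm Q^Ne^{-N\phi},\qquad\theta^\pm_{k,j}=[p^j]\Theta_k^\pm.\]
The forms $\xi^{-N}dA(\xi)$ and $S^{-N}dA(S)$ have the same residue at $\xi=0$. We also have $[p^k](p\phi'e^{\pm N\phi})=\pm\frac kN[p^k]e^{\pm N\phi}$ and $\frac12-\frac kN=\frac1N$. The equality of the residues therefore reads
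\begin{equation}\label{diag}
\theta^+_{k,k}=0,\qquad 0\le k\le m-1.
\end{equation}
Next, $(\Theta_k^\pm)'=N(\phi'\Theta_k^\mp+e^{N\phi})$, that is,
\begin{equation}\label{rec}
\frac jN\theta^\pm_{k,j}=j\phi_j\theta^\mp_{k,0}+\Big\{\sum_{i=1}^{j-1}i\phi_i\theta^\mp_{k,j-i}+[p^{j-1}]e^{N\phi}\Big\}.
\end{equation}
The constant terms $\theta_{k,0}^\pm=(k+1)(1-Q^2)-1\pm Q^{2k+2}$ increase strictly with $k$, and $\theta^+_{0,0}=\theta^-_{m-1,0}=0$.

We claim that for $1\le j\le m-2$ we have $\phi_j>0$, and that $\theta^\pm_{k,j}$ is nonnegative and nondecreasing in $k\ge j$. Let $1\le j\le m-1$ and assume the claim for all smaller indices. The braces in \eqref{rec} are then positive and nondecreasing in $k\ge j$. Taking the upper sign and $k=j$, we deduce from \eqref{diag} that
\begin{equation}\label{sign}
\phi_j\,\theta^-_{j,0}<0.
\end{equation}
If $j\le m-2$, then $\theta^-_{j,0}<0$ and so $\phi_j>0$. The right side of \eqref{rec} is now nondecreasing in $k\ge j$, for both signs. At $k=j$ it is zero for the upper sign and positive for the lower one. This proves the claim for $j$. The induction thus reaches $j=m-1$, where \eqref{sign} contradicts $\theta^-_{m-1,0}=0$.
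\end{proof}

\subsection{The quartic kernel}
\begin{proof}[Proof of Proposition \ref{quartic}]
The kernel is $G^{0,t}(r)=-\log r+tr^4/4$. Let $t>0$ be small and let $\Omega$ be close to $\Omega_m(0)$. Consider the domain with exterior conformal map
\[z(\zeta)=r\zeta+\sum_{k=0}^{m-2}t^ks_k(r/\zeta)^{2k+1},\qquad r^2-\sum_{k=0}^{m-2}(2k+1)t^{2k}s_k^2r^{4k+2}=1.\]
Here the $s_k$ are real and bounded, with $s_0$ near $Q_{2m}$. The second equation says that the area is $\pi$, and it determines $r$ analytically.

On the boundary $\bar z=z(1/\zeta)$. Expand this as a function of $z$ at infinity, and let $A_t'$ be its polynomial part, with $A_t(0)=0$. By the Cauchy--Pompeiu formula, $\frac1\pi\int_D(z-\tilde z)^{-1}d\tilde X=\bar z-A_t'(z)$ in $D$. Therefore, in $\overline D$,
\[4\Psi=(1-2\Omega)z\bar z-A_t(z)-A_t(\bar z)-\tfrac t2z^2\bar z^2+tP(z,\bar z)+\text{const},\]
where $P$ is a quadratic form given by the second moments of $D$.

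Put $\xi=\sqrt t\,r\zeta$ and $S(\xi)=\sum s_k\xi^{2k+1}$. On the boundary,
\[\sqrt t\,z=\xi+\sum_kt^{2k+1}r^{4k+2}s_k\xi^{-2k-1},\qquad\sqrt t\,\bar z=S(\xi)+tr^2/\xi.\]
So the polynomial $tA_t(\cdot/\sqrt t)$ has coefficients analytic in $(s,t)$, and at $t=0$ it equals $A=\int S$. It follows that, up to a constant, $4t\Psi$ restricts to a Laurent polynomial in $\xi$ with analytic coefficients. Let $E_k(\Omega,s,t)$ be the coefficient of $\xi^{2k+2}$. With $\zeta=e^{i\eta}$ we obtain the finite sum
\begin{equation}\label{fourier}
\Psi=\text{const}+\frac12\sum_{k\ge0}t^kr^{2k+2}E_k\cos(2k+2)\eta.
\end{equation}

At $t=0$, the $E_k$ are the coefficients of the left side of \eqref{top}. Thus $E_0=s_0(1-4\Omega-s_0^2)/2$, which has the simple root $s_0=Q$. For $1\le k\le m-2$ and $s_0=Q$,
\[E_k=2\Big(\Omega-\frac{1+Q^{2k+2}}{4k+4}\Big)s_k+(\text{a polynomial in }s_0,\dots,s_{k-1}),\]
and the factor of $s_k$ is nonzero by \eqref{love}. The implicit function theorem gives an analytic solution $s(\Omega,t)$ of $E_0=\dots=E_{m-2}=0$. By Lemma \ref{obs}, $E_{m-1}\ne0$ at $(\Omega_m,0)$.

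Let $R(\Omega,t)$ be the corresponding profile. It is analytic in $(\Omega,t)$, and it is Kirchhoff's ellipse at $t=0$. By \eqref{fourier}, it solves \eqref{F} up to $O(t^{m-1})$. On the surface $\{F\in\R\rho_m\}$ use the coordinates $\Omega$ and $\sigma=\langle R-R(\Omega,t),\rho_m\rangle$. The points with $\sigma=0$ lie within $O(t^{m-1})$ of $R(\Omega,t)$. Hence
\[\langle F,\rho_m\rangle=t^{m-1}g(\Omega,t)+\sigma\,g_1(\Omega,\sigma,t)\]
with $g,g_1$ analytic. The range of $\cL_m$ is orthogonal to $\rho_m$, and $\rho_m\,d\theta$ is a multiple of $\cos2m\eta\,d\eta$. So \eqref{fourier} shows that $g(\Omega_m,0)$ is a nonzero multiple of $E_{m-1}$. Also $\partial_\Omega g_1\ne0$ near the base point, since $\gamma_m\neq0$.

At the critical point, the vanishing of the $\Omega$-derivative gives $\sigma=O(t^{m-1})$. The vanishing of the $\sigma$-derivative gives $g_1=O(\sigma)$. The critical value is therefore $t^{m-1}g(\Omega_m,0)+O(t^m)+O(t^{2m-2})$. Since $2m-2\ge m$, this proves the proposition and completes the proof of Theorem \ref{main}.
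\end{proof}

\section{Conclusions}\label{sec:conc}

For every deformation length, the QGSW equations have arbitrarily elongated two-fold V-states of area $\pi$. For all but countably many deformation lengths, these V-states lie on infinitely many arcs which are disjoint in a tube around the continuation of Kirchhoff's family. Below one threshold for $\EE$, and outside the same countable set, every even Love bifurcation is broken.

Two parts of the picture proposed in \cite{DHR} are not settled here. First, we have not shown that the exceptional set is empty, so a given crossing might re-form at finitely many values of $\EE$. Second, we have not followed the arcs outside the tube, where the computations suggest that they end in limiting shapes with corners.

\end{document}
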